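# Two-loop integrals for the $HW^+W^-$ vertex with arbitrary quark masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-loop integrals for the order $\alpha\alpha_s$ corrections to the $HW^+W^-$ vertex are known analytically for a massless bottom quark. We solve the family with three independent quark masses and three off-shell legs. We give a canonical basis of 58 integrals, derive its $\epsilon$-form differential equations in closed form, and integrate them in multiple polylogarithms to all orders in $\epsilon$. This gives the exact dependence on both the top and the bottom mass. It also expresses the equal-mass integrals of the $HZZ$ vertex in multiple polylogarithms, although their square roots define a Calabi–Yau threefold. Finally, we show that the integrals remain polylogarithmic when any number of massless quark loops is inserted in the gluon line.

## 1 Introduction

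Future electron-positron colliders aim to measure the couplings of the Higgs boson to $W$ and $Z$ bosons at the per cent level or better. Mixed QCD-electroweak corrections matter at this accuracy. Their hardest ingredient is a quark triangle with three off-shell legs and one exchanged gluon. The same integrals enter the $ZW^+W^-$ and $\gamma W^+W^-$ vertices and the couplings of charged scalars.

These integrals are known for special mass assignments. The massless case was solved in [1]. The case of one massive and one massless flavour was solved by Di Vita, Mastrolia, Primo and Schubert [2] and by Ma, Wang, Xu, Yang and Zhou [3]. The latter work, which is our starting point, expressed 38 master integrals through generalized polylogarithms (GPLs) and applied them to $H\to\nu_eeW$. The equal-mass case was studied in [4–6]. Chaubey, Kaur and Shivaji [6] argued that its four square roots cannot be rationalized together, and gave the result as iterated integrals with algebraic kernels. We know of no analytic solution with two different non-zero masses.

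Here we solve the family for three arbitrary masses. We write the master integrals as integrals of a sunrise function along the sides of a triangle in a disc, which lets us derive the differential equations by hand. The geometric picture is familiar at one loop [7], and differentiating logarithmic forms through their residues was developed in [8]. As in [3], we then integrate along a specially chosen path. Our path changes the masses together with the momenta, and every letter factorizes linearly along it.

Section 2 fixes the notation and recalls the one-loop results. Section 3 contains the two-loop basis, its differential equations, its completeness and the solution. Section 4 treats the applications, and Section 5 concludes. Two appendices give the explicit basis and the longest derivation.

## 2 Notations and one-loop results

We use Euclidean region momenta $x_1,x_2,x_3$ and set $D_a(k)=(k-x_a)^2+\mu_a$, with $\mu_a=m_a^2>0$. In $d=4-2\epsilon$ dimensions the family is

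$$F=\int_k\int_l\frac1{[(k-l)^2]^{n_0}}\prod_{a=1}^3\frac1{D_a(k)^{n_a}D_a(l)^{n'_a}},\qquad \int_k=\int\frac{d^dk}{\pi^{d/2}\Gamma(\epsilon)}.\tag{2.1}$$

Throughout, $(a,b,c)$ is a permutation of $(1,2,3)$. We label an integral with $n_0=1$ by its denominators, so that $F(b^2|ac)$ contains $D_b(k)^2D_a(l)D_c(l)$. The external virtualities are $-t_{ab}^2$, with $t_{ab}=|x_a-x_b|$. We work in the open region where the $x_a$ form a triangle in a real plane.

Combining the propagators of one loop with Feynman parameters gives $(k-x)^2+\mu_x$, where $x$ lies in the triangle and

$$\mu_x=R^2-|x-O|^2\tag{2.2}$$

for a fixed centre $O$ and radius $R$. Each point of this disc thus defines a propagator and may take the place of a vertex. Let

$$Z(m,t,\zeta)=m^2+2mt\sinh\zeta-t^2,\qquad h(m,t,\zeta)=\tfrac12\log\frac{m+te^{\zeta}}{m-te^{-\zeta}}.\tag{2.3}$$

Define $\chi_{ab}$ by $\mu_b=Z(m_a,t_{ab},\chi_{ab})$, and let $\omega_a$ be $i$ times the interior angle at $x_a$. We also use

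$$\rho_{ab}=m_a\cosh\chi_{ab},\quad s_{ab}=\chi_{ab}+\chi_{ba},\quad \Delta=t_{ab}t_{ac}\sinh\omega_a,\quad r_b=\Delta/t_{ac}.\tag{2.4}$$

Here $2\rho_{ab}$ is the length of the chord through $x_a$ and $x_b$. The quantity $s_{ab}=h(m_a,t_{ab},\chi_{ab})$ is their hyperbolic distance, with the disc read as the Klein model. In terms of the Källén function, the four square roots of the problem are

$$\sqrt{\lambda_{ab}}\equiv\sqrt{\lambda(\mu_a,\mu_b,-t_{ab}^2)}=2\rho_{ab}t_{ab},\qquad \sqrt{\lambda(t_{12}^2,t_{13}^2,t_{23}^2)}=2\Delta .$$

The remaining letters are built from $\zeta^\pm_{ac}=\chi_{ac}\pm\omega_a$:

$$\begin{gathered}Z_b^\pm=Z(m_a,t_{ab},\zeta_{ac}^\pm),\qquad h_{ab}^\pm=h(m_a,t_{ab},\zeta_{ac}^\pm),\\ \ell^\pm_{ab}\equiv\tfrac12(\alpha_a\pm\beta_{ab})=\log\frac{\cosh\frac12(\chi_{ab}+\zeta^\pm_{ac})}{\sinh\frac12(\chi_{ab}-\zeta^\pm_{ac})}.\end{gathered}\tag{2.5}$$

Logarithms are needed only up to additive constants. Let $H_{ab}$ be the distance of $O$ from the side $ab$, counted positive inwards. Elementary trigonometry gives

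$$\begin{gathered}e^{\beta_{ab}}=\frac{H_{ab}-i\rho_{ab}}{H_{ab}+i\rho_{ab}},\qquad(\mu_b-Z_b^\pm)^2=-4r_b^2R^2e^{\pm\beta_{ac}},\\ \tanh\frac{\alpha_a}2=\frac{\sinh\chi_{ab}\sinh\chi_{ac}+\cosh\omega_a}{\cosh\chi_{ab}\cosh\chi_{ac}}.\end{gathered}\tag{2.6}$$

Thus $\beta_{ab}=\beta_{ba}$, and $\tanh(\alpha_a/2)$ is the cosine of the hyperbolic angle at $x_a$. Differentiation at fixed $\chi_{ab}$ gives

$$d\beta_{ac}=2\tanh\chi_{ac}\,d\omega_a-\tanh(\alpha_a/2)\,d\beta_{ab}.\tag{2.7}$$

We differentiate one-dimensional integrals with the rule

$$d\int g\,dh=[g\,dh]+\int dg\wedge dh,\tag{2.8}$$

where the bracket is the difference of the end-point values. In the last term, products of two kinematic differentials are dropped, and the remaining kinematic differential is taken out to the left. We write $\simeq$ for equality up to such products. Logarithmic two-forms in an integration variable $\xi$ are decomposed with

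$$d\log(\xi-u)\wedge d\log(\xi-u')\simeq d\log(u-u')\wedge d\log\frac{\xi-u'}{\xi-u}.\tag{2.9}$$

The seven one-loop master integrals are

$$\begin{aligned}T_a&=\int_k\frac1{D_a^2}=\mu_a^{-\epsilon},\\ B_{ab}&=\rho_{ab}t_{ab}\int_k\frac{D_a+D_b}{D_a^2D_b^2}=\epsilon\int_{x_a}^{x_b}\mu_x^{-\epsilon}\,d\chi_{xa},\\ C&=\epsilon\Delta\int_k\frac1{D_1D_2D_3}=i\epsilon^2\int d^2x\,\mu_x^{-1-\epsilon}.\end{aligned}\tag{2.10}$$

Their differential equations are known [9]. In our variables they read

$$\begin{aligned}dB_{ab}&=\epsilon\left(-B_{ab}\,d\log\rho_{ab}^2+T_a\,d\chi_{ab}+T_b\,d\chi_{ba}\right),\\ dC&=\epsilon\Big(-C\,d\log R^2+\tfrac12\sum_{a<b}B_{ab}\,d\beta_{ab}-\tfrac12\sum_aT_a\,d\omega_a\Big).\end{aligned}\tag{2.11}$$

Both follow from (2.8). For $C$, integrate radially from $O$ and use $d\log(\mu_x/R^2)\wedge d\varphi=i\,d\beta_{ab}\wedge d\chi_{xa}$, where the polar angle $\varphi$ is measured from the normal to the side.

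## 3 The vertex integrals at two loops

### 3.1 Canonical basis

The first 28 basis elements are the products of two one-loop integrals from (2.10). The others are built from the position-space form of the sunrise [10],

$$\Phi=\int_0^\infty du\,u^{\delta-1}f(X_1)f(X_2)\,{}_0F_1(1-\epsilon;uX_3),\qquad f(X)=\int_0^\infty\frac{d\tau\,\tau^{\epsilon-1}}{\Gamma(\epsilon)}e^{-\tau X-u/\tau}.\tag{3.1}$$

Here $f$ is the Fourier transform of a squared propagator at squared distance $4u$, and $\delta$ is an auxiliary regulator. At $\delta=0$ and $X=(\mu_a,\mu_b,-t_{ab}^2)$ one has $\partial_3\Phi=F(a^2|b^2)$, where $\partial_i=\partial/\partial X_i$.

Put $\theta_i=X_i\partial_i$, $\phi_i=\theta_i\Phi$ and $\phi_{ij}=\theta_i\theta_j\Phi$. Put also $\epsilon_1=\epsilon_2=-\epsilon_3=\epsilon$, $\kappa=2\epsilon+\delta$ and $\gamma_i=\kappa-\epsilon_i$. The Bessel equations of the three factors and homogeneity give

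$$\theta_i(\theta_i+\epsilon_i)\Phi=X_i\Psi,\qquad(\theta_1+\theta_2+\theta_3+\kappa)\Phi=0,\tag{3.2}$$

where $\Psi$ is (3.1) with one more power of $u$. The only singular term of $\Phi$ at $\delta=0$ is $(X_1X_2)^{-\epsilon}/\delta$. It cancels in the definitions below, which are understood at $\delta=0$.

*Three propagators.* At $X=(\mu_a,\mu_b,-t_{ab}^2)$ we set

$$\nu_{ab}=\tfrac12(\phi_1-\phi_2+3\phi_3),\qquad\Lambda_{ab}=\sqrt{\lambda_{ab}}\,\Psi/\epsilon.\tag{3.3}$$

Each side contributes $\nu_{ab}$, $\nu_{ba}$ and $\Lambda_{ab}$.

*Four propagators.* In the sector $(b|ac)$, take $X_1=\mu_b$ and let $x$ run from $x_a$ to $x_c$ with arc length $\xi$. Then

$$X_2=\mu_x=\rho_2^2-\xi_2^2,\qquad X_3=-|x-x_b|^2=\rho_3^2-\xi_3^2,\tag{3.4}$$

where $\rho_2=\rho_{ac}$, $\rho_3=r_b$, and $\xi_2,\xi_3$ differ from $\xi$ by constants. With $\eta_j=\operatorname{artanh}(\xi_j/\rho_j)$ and $\mathcal E_j=(\theta_1+\gamma_j)\phi_j$ for $j=2,3$, we set

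$$A_b=\epsilon\int\phi_3\,d\eta_3=\epsilon\Delta F(b^2|ac),\qquad E_b^\pm=\int(\mathcal E_2\,d\eta_2\pm\mathcal E_3\,d\eta_3).\tag{3.5}$$

*Five propagators.* In the variables $(m_a,t_{ab},t_{ac},\chi_{ab},\chi_{ac},\omega_a)$ we set

$$K_a=\epsilon^2\Delta F(ab|ac),\qquad\epsilon L_{ab}=\frac{\partial K_a}{\partial\chi_{ab}},\qquad\epsilon M_a=\frac{\partial K_a}{\partial\omega_a}-2\epsilon\coth\omega_a\,K_a.\tag{3.6}$$

Each vertex contributes $K_a$, $L_{ab}$, $L_{ac}$ and $M_a$.

This makes $28+9+9+12=58$ elements. Appendix A writes them as integrals of the form (2.1).

### 3.2 The canonical differential equations

We abbreviate

$$\begin{aligned}\sigma_{ab}&=\phi_3=\tfrac13(\nu_{ab}+\nu_{ba}),& U_{ab}&=\phi_2-\phi_3+\epsilon\Phi=-\nu_{ab}-\tfrac12T_aT_b,\\ W_{ab}&=U_{bc}-U_{ba},& P_b&=\theta_1A_b/\epsilon=\tfrac12(E_b^+-E_b^-)-3A_b,\\ N^\pm_{ab}&=E_b^\pm dh^\pm_{ab}+\tfrac14W_{ab}\,d\log\frac{Z_b^\pm}{\mu_a},& \Sigma_a&=\sigma_{ab}+\sigma_{ac}-\sigma_{bc}-\tfrac12(T_a-T_b)(T_a-T_c).\end{aligned}\tag{3.7}$$

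The three-propagator integrals satisfy

$$\frac{d\nu_{ab}}\epsilon=-\Lambda_{ab}\,d(2\chi_{ab}+\chi_{ba})-2\nu_{ab}\,d\log\mu_a+\nu_{ba}\,d\log\frac{t_{ab}^2}{\mu_b}-\tfrac12T_aT_b\,d\log\frac{\mu_a}{\mu_b},\tag{3.8}$$

$$\frac{d\Lambda_{ab}}\epsilon=-\Lambda_{ab}\,d\log(\rho_{ab}^4\sinh^2s_{ab})-4U_{ab}\,d\chi_{ab}-4U_{ba}\,d\chi_{ba}.\tag{3.9}$$

The four-propagator integrals satisfy

$$\frac{dA_b}\epsilon=A_b\,d\log\frac{r_b^2}{\mu_b^3}+\frac12\sum_\pm\pm\Big(E_b^\pm d\log\frac{\mu_b}{Z_b^\pm}-W_{ab}\,dh_{ab}^\pm\Big)+\sigma_{ab}\,d\omega_a+\sigma_{bc}\,d\omega_c,\tag{3.10}$$

$$\begin{aligned}\frac{dE_b^\pm}\epsilon={}&E_b^\pm d\log\frac{r_b}{\rho_{ac}(\mu_b-Z_b^\pm)^2}+E_b^\mp d\log\frac{Z_b^\mp}{\rho_{ac}r_b}-(T_bB_{ac}\pm2P_b)\,d\log\Big(1-\frac{Z_b^\pm}{\mu_b}\Big)\\&-W_{ab}\,d(\chi_{ac}-h_{ab}^\mp)+\nu_{ab}\,d\zeta_{ac}^\pm+\nu_{cb}\,d\zeta_{ca}^\pm-\tfrac12\Lambda_{ab}\,d\ell_{ab}^\pm-\tfrac12\Lambda_{bc}\,d\ell_{cb}^\pm.\end{aligned}\tag{3.11}$$

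The five-propagator integrals satisfy

$$\begin{aligned}\frac{dK_a}\epsilon={}&K_a\,d\log\frac{\sinh^2\omega_a}{\mu_a^2}+L_{ab}\,d\chi_{ab}+L_{ac}\,d\chi_{ac}+M_a\,d\omega_a\\&+A_b\,d\log\frac{t_{ab}}{m_a}+A_c\,d\log\frac{t_{ac}}{m_a},\end{aligned}\tag{3.12}$$

$$\begin{aligned}\frac{dL_{ab}}\epsilon={}&-L_{ab}\,d\log(R^2\rho_{ab}^2)-L_{ac}\,d\alpha_a-(M_a-\tfrac12\Sigma_a)\,d\beta_{ab}-B_{ab}B_{ac}\,d\beta_{ac}\\&+2(A_b+A_c-2K_a)\,d\chi_{ab}+(T_a-T_c)B_{ab}\,d\omega_a+2P_b\,ds_{ab}+N_{ac}^--N_{ac}^+,\end{aligned}\tag{3.13}$$

$$\begin{aligned}\frac{dM_a}\epsilon={}&-2M_a\,d\log\mu_a-(M_a-\tfrac12\Sigma_a)\,d\log\frac{R^2\sinh^2\omega_a}{\mu_a}-L_{ab}\,d\beta_{ab}-L_{ac}\,d\beta_{ac}\\&-B_{ab}B_{ac}\,d\alpha_a+2(A_b+A_c-2K_a)\,d\omega_a-\sum_\pm(N_{ab}^\pm+N_{ac}^\pm)\\&+(T_a-T_c)B_{ab}\,d\chi_{ab}+(T_a-T_b)B_{ac}\,d\chi_{ac}\\&+\sigma_{ab}\,d\log\frac{t_{ab}}{m_a}+\sigma_{ac}\,d\log\frac{t_{ac}}{m_a}-\sigma_{bc}\,d\log\frac{t_{bc}}{m_a}.\end{aligned}\tag{3.14}$$

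Together with (2.11) and the product rule, these form a closed system in the canonical form of [11]. We derive (3.8)–(3.11) next, and (3.12)–(3.14) in Appendix B.

### 3.3 Derivation for three and four propagators

We keep $\delta\ne0$ until the last step. Applying each $\theta_i$ to the homogeneity relation and solving for the mixed derivatives gives, for distinct $i,j,k$,

$$2\phi_{ij}=(X_k-X_i-X_j)\Psi-\gamma_i\phi_i-\gamma_j\phi_j+\gamma_k\phi_k.\tag{3.15}$$

Equation (3.2) also gives $\mathcal E_j=-X_j\Psi-\phi_{23}$ and $\theta_1\mathcal E_j=X_1\theta_j\Psi+(\gamma_j-\epsilon)\phi_{1j}$. Inserting these in $(\theta_1+\kappa)\mathcal E_2=-(\theta_2+\theta_3)\mathcal E_2$, we obtain

$$\big[(X_2+X_3-X_1)\partial_2+2X_3\partial_3+1\big]\Psi=\frac{\kappa\mathcal E_2+(\gamma_2-\epsilon)\phi_{12}}{X_2}.\tag{3.16}$$

The same holds with $2\leftrightarrow3$.

*Three propagators.* Substitute $X_1=\rho^2/\cosh^2\chi_{ab}$, $X_2=\rho^2/\cosh^2\chi_{ba}$ and $t_{ab}=\rho(\tanh\chi_{ab}+\tanh\chi_{ba})$. By (3.2) and (3.15), the $\Psi$ terms in $d\phi_1,d\phi_2,d\phi_3$ are $\epsilon\Lambda_{ab}$ times $d\chi_{ba}$, $d\chi_{ab}$ and $-ds_{ab}$, respectively. The other terms are constant multiples of $\phi_i\,d\log X_j$.

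The left side of (3.16) equals $\frac{\epsilon}{2X_2}\,\partial\Lambda_{ab}/\partial\chi_{ba}$. On the right side we use $X_1+X_2-X_3=\sqrt{\lambda_{ab}}\coth s_{ab}$. Symmetry and homogeneity give the other two derivatives of $\Lambda_{ab}$. Since $\delta\phi_{1,2}\to-\epsilon T_aT_b$, the limit $\delta\to0$ yields (3.8) and (3.9).

For $\delta=n\epsilon$, the same steps give a canonical system for $(\phi_1,\phi_2,\phi_3,\Lambda)$ with the same letters. We use this in Section 4.2.

*Four propagators.* Let $\xi_0=\xi_3-\xi_2$ and $\rho_\pm=\rho_2\pm\rho_3$. Then

$$Z^\pm\equiv Z_b^\pm=\rho_\pm^2-\xi_0^2,\qquad\eta_\pm\equiv\operatorname{artanh}(\xi_0/\rho_\pm)=\chi_{ac}-h_{ab}^\pm .$$

In particular, $Z_b^\pm$ is symmetric in $a$ and $c$. Equation (2.9) gives

$$\begin{aligned}2\,d\log\frac{X_2}{\rho_3^2}\wedge d\eta_3&\simeq d(\eta_+-\eta_-)\wedge d\log\frac{X_3}{X_2}+d\log\frac{Z^+}{Z^-}\wedge d\eta_2+d\log\frac{Z^+Z^-}{\rho_3^4}\wedge d\eta_3,\\ 2\,d\eta_3\wedge d\eta_2&\simeq\tfrac14d\log\frac{Z^+}{Z^-}\wedge d\log\frac{X_3}{X_2}+d(\eta_+-\eta_-)\wedge d\eta_2+d(\eta_++\eta_-)\wedge d\eta_3.\end{aligned}\tag{3.17}$$

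Along the side, (3.2) and $\epsilon_2+\epsilon_3=0$ imply

$$\phi_{23}\,d\eta_j=-\mathcal E_j\,d\eta_j-\rho_j\Psi\,d\xi,\qquad\phi_{23}\,d\log\frac{X_3}{X_2}=dU-2\xi_0\Psi\,d\xi,\tag{3.18}$$

where $U=U_{bx}$ and $[U]=W_{ab}$. When (3.17) is multiplied by $\phi_{23}$ and (3.18) is inserted, the terms $\Psi\,d\xi$ cancel. This follows from

$$\xi_0\,d\eta_\pm+\tfrac12\rho_\pm\,d\log Z^\pm=d\rho_\pm,\qquad\rho_\pm\,d\eta_\pm+\tfrac12\xi_0\,d\log Z^\pm=d\xi_0 .$$

Now apply (2.8) to $\mathcal A_j=\int\phi_j\,d\eta_j$. Use $d\log X_j\wedge d\eta_j=d\log\rho_j^2\wedge d\eta_j$, and eliminate $\phi_{jj}$ by homogeneity. The first line of (3.17) and its mirror image give

$$\begin{aligned}d\mathcal A_j={}&\tfrac12E^+d\log\frac{X_1}{Z^+}\pm\tfrac12E^-d\log\frac{X_1}{Z^-}-\mathcal A_j\big(\gamma_j\,d\log X_1+\epsilon_j\,d\log\rho_j^2\big)\\&+\tfrac12[U]\,d(\eta_+\pm\eta_-)+[\phi_j\,d\eta_j],\end{aligned}\tag{3.19}$$

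with the upper sign for $j=2$. The case $j=3$ is (3.10). The second line of (3.17) gives a formula needed in Appendix B,

$$\int\phi_{23}\,d\eta_3\wedge d\eta_2=\tfrac18[U]\,d\log\frac{Z^+}{Z^-}-\tfrac12E^+d\eta_++\tfrac12E^-d\eta_-.\tag{3.20}$$

Next, $E^\pm=(\theta_1+\gamma_2)\mathcal A_2\pm(\theta_1+\gamma_3)\mathcal A_3$ and $(\theta_1+\kappa)U=(X_3-X_2)\Psi$. Hence (3.19) implies

$$\begin{aligned}dE^\pm={}&\theta_1E^\pm\,d\log\frac{X_1}{Z^\pm}-\kappa E^\pm d\log Z^\pm+\epsilon E^\pm d\log\frac{\rho_3}{\rho_2}+\epsilon E^\mp d\log\frac{Z^\mp}{\rho_2\rho_3}\\&-\epsilon[U]\,d\eta_\mp+\big[(X_3-X_2)\Psi\,d\eta_\pm+\mathcal E_2\,d\eta_2\pm\mathcal E_3\,d\eta_3\big].\end{aligned}\tag{3.21}$$

To find $\theta_1E^\pm$, write the left side of (3.16) as

$$\partial_\xi(\xi_3\Psi)+(\rho_2^2+\rho_3^2-\xi_0^2-X_1)\,\partial_2\Psi+2\rho_3^2\,\partial_3\Psi .$$

Multiply by $\rho_2$, add $\pm\rho_3$ times the mirror equation, and integrate. Together with the expression for $\theta_1\mathcal E_j$, this gives

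$$(X_1-Z^\pm)\,\theta_1E^\pm=X_1\Big(\big[(\rho_2\xi_3\pm\rho_3\xi_2)\Psi\big]-\kappa E^\pm\Big)-Z^\pm Q^\pm,\tag{3.22}$$

where $Q^\pm=\theta_1(\delta\mathcal A_2\pm\kappa\mathcal A_3)$ tends to $\epsilon(T_bB_{ac}\pm2P_b)$.

It remains to evaluate the end-point terms. At $x=x_a$, with $m_a=1$, $t=t_{ab}$ and $\zeta=\zeta^\pm_{ac}$, we have

$$\eta_2\pm\eta_3=-\zeta,\qquad\rho_2\xi_3\pm\rho_3\xi_2=-t\cosh\zeta,$$

$$\mathcal E_2=\tfrac12(X_3-X_1-X_2)\Psi+\epsilon\nu_{ab},\qquad\mathcal E_3=\tfrac12(X_2-X_1-X_3)\Psi+\epsilon\nu_{ab}.$$

After (3.22) is inserted in (3.21), the coefficient of $\Psi$ inside the bracket is

$$(1+t^2)\big(dh_{ab}^\pm-\tfrac12d\zeta\big)+\tfrac12X_1\,d\zeta+t\cosh\zeta\;d\log\frac{Z^\pm}{X_1-Z^\pm}=\tfrac12\sqrt{\lambda_{ab}}\;d\ell_{ab}^\pm.\tag{3.23}$$

This identity follows from $2\,dh-d\zeta=\big(2\cosh\zeta\,dt-(1+t^2)\,d\zeta\big)/Z$. The end point $x_c$ is obtained by reflection, and (3.11) results.

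### 3.4 Completeness of the basis

Let $\mathcal V$ be the span of the 58 elements, with coefficients rational in $\epsilon$, the invariants and the four roots. By Section 3.2 it is closed under differentiation. We show by induction on the number of denominators that it contains every integral (2.1) with integer indices.

If $n_0\le0$, the integral factorizes and one-loop reduction applies. Suppose next that every $D_a$ in the denominator of the $k$ loop also occurs in that of the $l$ loop. In terms of index raising and lowering operators, the triangle rule [12] reads

$$\Big(d-2n_0-\sum_an_a\Big)F=\sum_an_a\,\mathbf n_a^+(\mathbf n_0^--\mathbf n_a'^{\,-})F.\tag{3.24}$$

Each term lowers $n_0$, lowers the $l$-loop power of a shared denominator, or removes a numerator of the $k$ loop. Iteration therefore ends in subsectors. Up to $k\leftrightarrow l$, only the sectors $(a|b)$, $(b|ac)$ and $(ab|ac)$ remain.

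*The sector $(a|b)$.* In position space, a sunrise with arbitrary numerators is a combination of the components of $I_n=\int du\,u^{n+\delta-1}\mathbf v$. Here $\mathbf v$ consists of the eight products of the three factors in (3.1), each with or without $u\partial_u$ applied.

The Bessel equations give $u\partial_u\mathbf v=(\mathsf S_0+u\mathsf S_1)\mathbf v$, where $\mathsf S_0$ has eigenvalues $0,\epsilon,2\epsilon,3\epsilon$. So the relation $(n+\delta+\mathsf S_0)I_n=-\mathsf S_1I_{n+1}$ removes all negative $n$. The $I_n$ with $n\ge0$ are combinations of $\Phi$ and its derivatives.

By Section 3.3, the integral is then a combination of $\Phi,\nu_{ab},\nu_{ba},\Psi$ with coefficients regular at $\delta=0$. The integral is itself regular there. Hence the coefficient of $\Phi$ is $O(\delta)$, and that term contributes a multiple of $T_aT_b$.

*The other two sectors.* We use two published integration-by-parts reductions. Both hold modulo subsectors and for generic virtualities.

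1. For equal masses, the sector $(ab|ac)$ is spanned by $F(ab|ac)$, $F(ab^2|ac)$, $F(ab|ac^2)$ and $F(ab^2|ac^2)$ ([5], Section 4; [6], Table 1).
2. For $m_a=m_b$ and $m_c=0$, the sector $(b|ac)$ is spanned by $F(b^2|ac)$, $F(b^2|a^2c)$, and $F(b|ac)$ with $n_0=2$ ([3], elements $f_{20}$–$f_{22}$).

These statements carry over to generic masses. If one loop contains both $D_a$ and $D_b$, slide $x_b$ along their line, replacing $D_b$ by $D_b'=(1-y)D_a+yD_b$. The expansion of $D_a^{-m}D_b'^{-n}$ in $D_a/D_b$ terminates modulo subsectors. It is invertible, and it commutes with loop derivatives and with multiplication by numerators. So it identifies the integration-by-parts relations of the two sectors.

In $(ab|ac)$, slide $x_b$ and $x_c$ to the second point of each line at which $\mu_x=\mu_a$. In $(b|ac)$, slide $x_a$ to a point with $\mu_x=\mu_b$, and $x_c$ to the circle. The slides preserve $(\chi_{ab},\chi_{ac},\omega_a)$ and $(\rho_2,\rho_3,\xi_0)$, respectively, so the new virtualities are generic. Any extension of the coefficient field needed for a slide has no effect on spanning.

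It follows that the general sectors are spanned by $F(ab|ac)$, $F(b^2|ac)$, their mass derivatives, and the integral with $n_0=2$. The last one is removed by the one-loop identity

$$\epsilon\int_k\frac1{D_b\,[(k-l)^2]^2}=\Big(\mu_b\frac\partial{\partial\mu_b}+\epsilon\Big)\int_k\frac1{D_b^2\,(k-l)^2}.$$

All the others lie in $\mathcal V$, which completes the induction.

A reduction coefficient may have a pole on a locus such as $m_1=m_2$. The limit then involves derivatives of the basis elements. These remain in the span, because the differential equations are regular there.

### 3.5 Solution in multiple polylogarithms

Identify the plane with $\mathbb C$. Let the line $ab$ meet the circle at $z_{ab}$ beyond $x_b$ and at $z_{ba}$ beyond $x_a$. For counterclockwise $(a,b,c)$, and with $\hat e=(x_b-x_a)/t_{ab}$, we have

$$\begin{gathered}m_ae^{\chi_{ab}}=|x_a-z_{ab}|,\qquad m_ae^{-\chi_{ab}}=|x_a-z_{ba}|,\qquad2\rho_{ab}=|z_{ab}-z_{ba}|,\\ e^{\omega_a}=\frac{x_c-x_a}{t_{ac}\,\hat e},\qquad e^{\beta_{ab}}=\frac{z_{ba}-O}{z_{ab}-O},\qquad e^{\alpha_a}=\frac{(z_{ab}-z_{ca})(z_{ac}-z_{ba})}{(z_{ab}-z_{ac})(z_{ba}-z_{ca})},\\ t_{ab}-m_ae^{\zeta_{ac}^+}=\frac{x_b-z_{ac}}{\hat e},\qquad t_{ab}+m_ae^{-\zeta_{ac}^-}=\frac{x_b-z_{ca}}{\hat e}.\end{gathered}\tag{3.25}$$

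Complex conjugation exchanges $\zeta^+$ and $\zeta^-$. For clockwise order, the right sides are conjugated. Using also (2.6) and $\sinh s_{ab}=\rho_{ab}t_{ab}/(m_am_b)$, every letter is a product of powers of $R$, $\Delta$, these differences of points, and their conjugates.

Choose coordinates with $x_1=0$, $x_2=1$ and $x_3=w$, and let

$$w,\bar w=\frac{t_{12}^2+t_{13}^2-t_{23}^2\pm2\Delta}{2t_{12}^2},\qquad p_{ab}^\pm=\frac{t_{ab}^2+\mu_b-\mu_a\pm\sqrt{\lambda_{ab}}}{2t_{ab}^2}.\tag{3.26}$$

Write $p_\pm=p_{12}^\pm$ and $q_\pm=p_{13}^\pm$. The chord 12 ends at $p_\pm$, and the chord 13 ends at $q_\pm w$. The third chord has the end point $v\equiv z_{32}=v_1+v_2w$, where $v_2=p_{23}^-<0$ and $v_1=1-v_2$.

We keep the circle and the first two chords fixed, and rotate the third chord about $v$. The moving points are

$$x_2=y,\qquad x_3=\frac{v_2\,y}{y-v_1}\,w,\qquad z_{23}=y-\frac{(y-p_+)(y-p_-)}{y-\bar v}.\tag{3.27}$$

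The last formula expresses the power of the point $x_2$ with respect to the circle. The masses follow from (2.2). The given kinematics is at $y=1$, and the triangle shrinks to the point $x_1$ as $y\to0$.

All three moving points are Möbius functions of $y$. We have $x_3=uw$ at $y=Y(u)$ and $z_{23}=u$ at $y=\tilde Y(u)$, where

$$Y(u)=\frac{v_1u}{u-v_2},\qquad\tilde Y(u)=\frac{p_+p_--u\bar v}{p_++p_--\bar v-u}.$$

By construction, $\tilde Y(p_\pm)=p_\pm$, $\tilde Y(q_\pm w)=Y(q_\pm)$ and $\tilde Y(O)=Y(v/w)=v$.

The difference of a moving and a fixed point is again a Möbius function. The remaining quantities also factorize:

$$\begin{gathered}x_2-x_3=\frac{y(y-v)}{y-v_1},\qquad x_2-z_{23}=\frac{(y-p_+)(y-p_-)}{y-\bar v},\\ x_3-z_{23}\propto\frac{(y-Y(q_+))(y-Y(q_-))}{(y-v_1)(y-\bar v)},\qquad\Delta\propto\frac{y^2}{y-v_1}.\end{gathered}\tag{3.28}$$

Hence the finite zeros and poles of all letters lie in a set of 19 points,

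$$\begin{aligned}\mathcal S={}&\{0,\ v_1,\ p_\pm,\ Y(q_\pm),\ \tilde Y(v)\}\\&\cup\{v,\ q_\pm w,\ Y(p_\pm/w),\ \tilde Y(0),\ \text{and their conjugates}\}.\end{aligned}\tag{3.29}$$

None of them lies in $(0,1]$. Along the path, the basis vector $\vec J$ obeys

$$\frac{d\vec J}{dy}=\epsilon\sum_{u\in\mathcal S}\frac{\mathsf M_u}{y-u}\,\vec J .$$

The rational matrix $\mathsf M_u$ is read off from (2.11) and (3.8)–(3.14), by replacing each $d\log$ with the order of its argument at $y=u$.

At $y=0$ the momenta vanish, the masses all equal $m_1$, and $\vec J$ is analytic in $y$. By (2.10) and Appendix A, every element except the six products $T_aT_b$ has a vanishing prefactor there. So $\vec J(0)=\mu_1^{-2\epsilon}\vec J_0$, where $\vec J_0$ has entries 1 for those six products and 0 otherwise. Analyticity requires $\mathsf M_0\vec J_0=0$.

With the GPLs [13] defined by $G(u_1,\dots,u_n;y)=\int_0^y\frac{dy'}{y'-u_1}G(u_2,\dots,u_n;y')$, we arrive at the main result:

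$$\vec J=\mu_1^{-2\epsilon}\sum_{n=0}^\infty\epsilon^n\sum_{u_1,\dots,u_n\in\mathcal S}G(u_1,\dots,u_n;1)\;\mathsf M_{u_1}\cdots\mathsf M_{u_n}\vec J_0.\tag{3.30}$$

The coefficients are rational numbers. The arguments of the GPLs are rational in the invariants and the four original square roots.

Other kinematic regions are reached by analytic continuation with $t_{ab}^2\to t_{ab}^2-i0$, the bar then meaning $\Delta\to-\Delta$. The contour in $y$ must be deformed whenever a point of $\mathcal S$ crosses it.

## 4 Application to the Higgs couplings

### 4.1 The $HW^+W^-$ and $HZZ$ vertices

For $H\to W^*W$ we set $t_{12}^2=-m_H^2$, $t_{23}^2=-m_W^2$ and $t_{13}^2=-Q^2$. The masses are $(m_{\rm top},m_{\rm top},m_{\rm bot})$ when the Higgs boson couples to the top quark. They are $(m_{\rm bot},m_{\rm bot},m_{\rm top})$ when it couples to the bottom quark. Equation (3.30) gives the integrals of both classes without expansion in either mass.

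Our letters can be compared with those of [3]. For masses $(m,m,0)$ and $(\hat u,\hat v,\hat w)=(t_{12}^2,t_{23}^2,t_{13}^2)/4m^2$, we find

$$\begin{aligned}Z_1^+Z_1^-&=m^4\,\frac{\hat w}{\hat v}\,(1+4\hat u+4\hat v+16\hat u\hat v-4\hat w),\\ \Delta^2R^2&=m^6\big[4(\hat v-\hat w)^2-\hat u(4\hat v+1)(4\hat w+1)\big].\end{aligned}$$

These reproduce the polynomial $h$ and the last letter of that paper.

A small triangle provides a check at finite $\epsilon$. With $m_a=1$, the vacuum integral is $F(a^2|a^2)=\epsilon^2/[(1-\epsilon)(1+2\epsilon)]$. At order $t_{ab}t_{ac}$ this gives $L_{ab}=0$ and

$$M_a-\tfrac12\Sigma_a=B_{ab}B_{ac}\tanh\frac{\alpha_a}2,\qquad(T_a-T_c)B_{ab}=2B_{ab}B_{ac}\tanh\chi_{ac}.$$

The $d\chi_{ac}$ and $d\omega_a$ components of (3.13) then vanish by (2.7), as they must.

For three equal masses, (3.30) and Section 3.4 show that the 41 master integrals of [6] are GPLs to all orders in $\epsilon$. This does not follow from their $d\log$ form alone [14], although other examples with non-rationalizable roots are known [15]. It is consistent with the obstruction found in [6], which concerns the equal-mass locus. The path (3.27) leaves that locus between its end points.

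### 4.2 Light-quark insertions at higher loops

Inserting $n$ massless quark loops in the gluon line gives diagrams of order $\alpha\alpha_s^{n+1}$. Up to Gamma functions, they lead to integrals (2.1) with $n_0\in\mathbb Z+n\epsilon$. For the one-scale $Hgg$ form factor, the three-loop light-quark terms are known to be harmonic polylogarithms [16].

We now show that, for every $n$ and arbitrary positive masses, each Laurent coefficient of these integrals is a combination of products of GPLs with algebraic arguments and coefficients. We use the following standard fact [17]. Suppose that all letters and denominators of an integrand factor linearly in the integration variable. Then the integral is a combination of GPLs in their zeros and the integration limits. Divergences of individual terms at the limits are removed by the usual regularized limits.

*Step 1.* Feynman parameters turn $F$ into an integral of polynomials times sunrise integrals over two points $x,x'$. Each point ranges over a vertex, a side or the whole triangle. The Laurent coefficients of the massive Euclidean sunrise are analytic on this compact domain, so we may expand under the integral.

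The sunrise reduction of Section 3.4 applies with $\delta=n\epsilon$. It leads to $(\phi_1,\phi_2,\phi_3,\Psi)$, and its only kinematic denominators are the $X_i$ and $\lambda(X_1,X_2,X_3)$.

*Step 2.* Let $v$ and $z$ be the ends of the chord through $x$ and $x'$. Write $x=v+\tau(z-v)$, $x'=v+\tau'(z-v)$ and $2\rho=|z-v|$. Then

$$\big(X_1,\,X_2,\,X_3,\,\sqrt\lambda\big)=4\rho^2\,\big(\tau(1-\tau),\ \tau'(1-\tau'),\ -(\tau-\tau')^2,\ |\tau-\tau'|\big).$$

The canonical system of Section 3.3 therefore has the letters $\rho^2,\tau,\tau',1-\tau,1-\tau',\tau-\tau'$. Its boundary values at $\tau=\tau'$ are $\phi_3=\Lambda=0$ and $\phi_1=\phi_2=-\kappa\Phi/2$, with

$$\Phi=X_1^{-\kappa}\,\frac{\Gamma(\delta)\Gamma(\delta+\epsilon)^2\Gamma(\delta+2\epsilon)}{\Gamma(\epsilon)^2\,\Gamma(2\delta+2\epsilon)}.$$

The measure is polynomial in $\tau,\tau'$ for each ordering of the two points. So the integrations along the chord can be done. They leave functions with the same letters, evaluated where the chord enters and leaves the triangle.

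*Step 3.* If both points range within one side, nothing remains to be integrated. If one of them is a vertex, the chord has one parameter, everything is rational in $v$, and we pass to Step 4.

Otherwise, split the chords according to the two sides they cross, say 12 and 13. Label them by $v=v_1+v_2w$ and $y$ as in (3.27), now without the condition $v_1+v_2=1$. The crossings are at

$$\tau=\frac{x_2-v}{z_{23}-v},\qquad\tau'=\frac{x_3-v}{z_{23}-v}.$$

By (3.27) and (3.28), all letters and the denominator of the Jacobian factor linearly in $y$. Since $\bar v-\bar O=R^2/(v-O)$, their zeros are rational in $v$. So are the integration limits, which are $0$ and either $1$ or $Y(1)$. The $y$ integral therefore gives GPLs with arguments rational in $v$.

*Step 4.* Only the variable $v$ remains. All polynomials in it factor linearly over the algebraic closure of the kinematic field, so the last integration also gives GPLs. This proves the statement.

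## 5 Summary and outlook

We have solved the two-loop quark triangle with one gluon exchange for arbitrary masses and virtualities. The 58 integrals of Section 3.1 span the family, obey the canonical equations of Section 3.2, and are given to all orders by (3.30). This removes the massless-bottom approximation from the integrals of [2, 3] and puts the $HZZ$ integrals of [4–6] in polylogarithmic form. The same class of functions suffices for light-quark insertions at any loop order.

All derivations are analytic, and no numerical evaluation is reported. The completeness proof takes two published special-mass reductions as input, while the differential equations and their solution are independent of them. We have not reduced the form factors to the new basis or tabulated the continuation to each physical region, so the bottom-mass effect on the decay rate remains to be computed. Section 4.2 gives a finite procedure for the higher-loop integrals, and carrying it out at three loops is a natural next step.

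## A The canonical basis as Feynman integrals

The non-factorized elements follow from (3.2) and (3.15), using the fact that mass derivatives raise propagator powers. Let

$$\Psi_{ab}=-3\epsilon F(a^2|b^2)+2\mu_aF(a^3|b^2)+2\mu_bF(a^2|b^3).$$

Then

$$\begin{aligned}\epsilon\Lambda_{ab}&=\sqrt{\lambda_{ab}}\,\Psi_{ab},\\ \epsilon\nu_{ab}&=\tfrac12(t_{ab}^2+\mu_b-\mu_a)\Psi_{ab}-2\mu_at_{ab}^2F(a^3|b^2),\\ A_b&=\epsilon\Delta F(b^2|ac),\\ E_b^\pm&=\big(\tfrac12\sqrt{\lambda_{ac}}\pm\Delta\big)\big[3\epsilon F(b^2|ac)-2\mu_bF(b^3|ac)\big]\\&\quad-\tfrac12\sqrt{\lambda_{ac}}\big[(\mu_a+t_{ab}^2)F(b^2|a^2c)+(\mu_c+t_{bc}^2)F(b^2|ac^2)\big],\\ K_a&=\epsilon^2\Delta F(ab|ac),\\ L_{ab}&=-\epsilon\Delta\sqrt{\lambda_{ab}}\,F(ab^2|ac),\\ M_a&=\epsilon(1-2\epsilon)(x_b\cdot x_c)F(ab|ac)+2\epsilon\,F(ab|ac^2)\big\{(x_b\cdot x_c)\,l\cdot x_c-t_{ac}^2\,l\cdot x_b\big\}.\end{aligned}$$

In the last line $x_a=0$, and the braces denote a numerator. For $E_b^\pm$ we used $\mathcal E_2/X_2-\mathcal E_3/X_3=(X_2-X_3)\,\partial_2\partial_3\Phi$, where $X_2-X_3$ is linear along the side.

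## B Derivation for five propagators

Set $m_a=1$; the scale is restored by homogeneity. Let $x$ lie on the side $ab$ at distance $t$ from $x_a$. We write $A,P,E^\pm,W,Z^\pm,h^\pm,N^\pm$ for the quantities of the sector $(x|ac)$ based at $x_a$. Under the integral, angles refer to the triangle $(a,x,c)$.

We also put $\chi=\zeta^0=\chi_{ab}$, $\zeta^\pm=\zeta_{ac}^\pm$, $\ell^\pm=\ell_{ab}^\pm$, $Z^0=\mu_x$ and $h^0=s_{ax}=\chi+\chi_{xa}$. Feynman parametrization gives

$$K_a=\epsilon\int_0^{t_{ab}}A\;d\log t,$$

and $A$ and $P$ vanish at $t=0$.

*The equation for $K_a$.* This representation, its mirror image and the definitions (3.6) give (3.12). For each of the three pairs $(Z,h)$, and at fixed $t_{ac}$, we have

$$\partial_\zeta\log Z=2t\,\partial_th,\qquad2\,\partial_\zeta h=t\,\partial_t\log Z,\qquad\partial_{\omega_a}\omega_c=-t\,\partial_t\log t_{xc}.\tag{B.1}$$

Differentiating under the integral with (3.10) therefore yields

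$$L_{ab}=2\epsilon\int P\,dh^0,\qquad L_{ac}=\epsilon\int(N^--N^+),\qquad M_a=\epsilon\int(\Xi-N^+-N^-),\tag{B.2}$$

where $\Xi=\sigma_{xa}\,d\log t-\sigma_{xc}\,d\log t_{xc}$.

*The equation for $L_{ab}$.* By (2.8), $dL_{ab}/\epsilon=2P_b\,ds_{ab}+2\int dP\wedge dh^0$. Equations (3.10), (3.11) and (2.6) give

$$\begin{aligned}\frac{dP}\epsilon={}&-P\,d\log(Z^0R^2)-\sum_\pm\pm E^\pm d\log\frac{Z^0-Z^\pm}{Z^\pm}-\tfrac12T_xB_{ac}\,d\beta_{ac}\\&+W\,d(h^+-h^-)-\sum_{k=a,c}\big(\nu_{xk}\,d\omega_k+\tfrac14\Lambda_{xk}\,d\beta_{xk}\big).\end{aligned}$$

The zeros of $Z$ are $t=e^\zeta$ and $t=-e^{-\zeta}$, and $Z^0-Z^\pm$ is proportional to $t$. Thus (2.9) gives

$$\begin{aligned}d\log Z^0\wedge dh^0&\simeq d\chi\wedge(2\tanh\chi\,dh^0-d\log Z^0),\\ d\log\frac{Z^0-Z^\pm}{Z^\pm}\wedge dh^0&\simeq-d\ell^\pm\wedge dh^\pm+\tfrac12d\chi\wedge d\log Z^\pm,\\ dh^\pm\wedge dh^0&\simeq\tfrac14d\ell^\pm\wedge d\log\frac{Z^\pm}{Z^0}+\tfrac12d\zeta^\pm\wedge dh^0-\tfrac12d\chi\wedge dh^\pm.\end{aligned}$$

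We insert these and collect the $d\chi$ terms with (3.10):

$$\begin{aligned}\frac{dP}\epsilon\wedge dh^0\simeq{}&-\big(P\,d\log(R^2\rho_{ab}^2)+\tfrac12T_xB_{ac}\,d\beta_{ac}\big)\wedge dh^0+\sum_\pm\pm\,d\ell^\pm\wedge N^\pm\\&+d\chi\wedge\Big(\frac{dA}\epsilon-2A\,d\log t-\sigma_{xc}\,d\omega_c\Big)+\Omega,\end{aligned}\tag{B.3}$$

where

$$\Omega=W\,d\omega_a\wedge dh^0-\tfrac14W\,d\beta_{ab}\wedge d\log\mu_x-\sum_{k=a,c}\big(\nu_{xk}\,d\omega_k+\tfrac14\Lambda_{xk}\,d\beta_{xk}\big)\wedge dh^0 .$$

To simplify $\Omega$, use $\omega_c=i\pi-\omega_a-\omega_x$. Along the side, (2.7) at the vertex $c$ gives $d\beta_{xc}=2\tanh\chi_{cx}\,d\omega_c$. The first variation of hyperbolic distance gives $ds_{xc}=\tanh(\alpha_x/2)\,d\chi_{xa}$ along the side. Hence (2.7) at the vertex $x$ implies

$$d\beta_{xc}\wedge d\chi_{xa}\simeq2\tanh\chi_{xc}\,d\omega_x\wedge d\chi_{xa}-d\beta_{ab}\wedge ds_{xc}.$$

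In the sector $(c|ab)$ we have $\eta_2=\chi_{xa}$ and $\eta_3=\omega_x$, and (3.15) gives

$$\phi_{23}=\epsilon\big(\tfrac12\Lambda_{xc}\tanh\chi_{xc}-\nu_{xc}\big),\qquad\mathcal E_3=\epsilon\big(\tfrac12\Lambda_{xc}\tanh\chi_{cx}+\nu_{xc}\big).$$

In terms of these quantities,

$$\begin{aligned}\Omega\simeq{}&\tfrac12(T_a-T_c)T_x\,d\omega_a\wedge dh^0-\frac1\epsilon\big(\phi_{23}\,d\eta_3\wedge d\eta_2+d\chi\wedge\mathcal E_3\,d\eta_3\big)\\&+\tfrac14d\beta_{ab}\wedge\big(\Lambda_{xk}\,ds_{xk}-U_{xk}\,d\log\mu_x\big)\Big|_{k=a}^{k=c}.\end{aligned}$$

The middle term is integrated with (3.20). By (3.8), the last bracket equals $2\sigma_{xk}\,d\log t_{xk}-\epsilon^{-1}d(\sigma_{xk}+\frac12T_xT_k)$ along the side. Therefore

$$2\epsilon\int\Omega=(T_a-T_c)B_{ab}\,d\omega_a+N_{ac}^--N_{ac}^++\Big(\tfrac12\Sigma_a-\epsilon\int\Xi\Big)d\beta_{ab}.$$

The other terms of (B.3) are integrated with (B.2) and $-\epsilon\int\sigma_{xc}\,d\omega_c=A_c$. The integral of $\Xi$ cancels, and the result is (3.13).

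*The equation for $M_a$.* The derivatives of $M_a$ with respect to $\chi_{ab},\chi_{ac},\log t_{ab},\log t_{ac}$ follow from (3.12). They are obtained by applying $\partial_{\omega_a}-2\epsilon\coth\omega_a$ to $L_{ab},L_{ac},A_b,A_c$, respectively.

Let $\Upsilon=\log(R^2\sinh^2\omega_a)$. By (2.5) and (2.6), the functions $\Upsilon,\alpha_a,\beta_{ab},\beta_{ac}$ are signed sums of the same four functions of $\chi_{ab}\pm\chi_{ac}\pm\omega_a$. It follows that

$$\partial_{\omega_a}(\Upsilon,\ \beta_{ab},\ \alpha_a,\ \beta_{ac})=\partial_\chi(\beta_{ab},\ \Upsilon,\ \beta_{ac},\ \alpha_a).\tag{B.4}$$

Using (B.1), (B.4) and $t\,\partial_t\omega_c=-\partial_{\omega_a}\log t_{xc}$, we obtain these four components of (3.14).

For the last component, write $K_a=\epsilon^2\sinh\omega_a\iint S\,dt\,dt'$, with $S=\partial_3\Phi$ and

$$X_1=1+2t\sinh\chi-t^2,\qquad X_3=-t'^2+2tt'\cosh\omega_a-t^2 .$$

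For any function $g$ of $X=u+2st-t^2$, any constant $n$, and $\vartheta=t\partial_t$, one has

$$\big[(s^2+u)\partial_s^2+(2n-1)s\,\partial_s\big]g=4t^2(Xg''+ng')+\vartheta(\vartheta+2n-2)g .$$

Apply this to the dependence of $S$ on $X_1$ with $n=1+\epsilon$, and to its dependence on $X_3$ with $n=2-\epsilon$. By (3.2), the terms with $4t^2$ cancel in the difference. What remains on the right is

$$\big[(\vartheta_1+\vartheta_3+1)(\vartheta_1-\vartheta_3-1+2\epsilon)+1-2\epsilon\big]S,$$

where $\vartheta_i$ acts through $X_i$ only. The product is a total derivative in $t$. Integration gives

$$\partial_{\omega_a}M_a=(\partial_\chi+2\epsilon\tanh\chi)L_{ab}+\big(t\,\partial_tA-2\epsilon A-2\epsilon P\,t\,\partial_t\log\mu_x\big)\Big|_{x=x_b}.$$

Inserting (3.10) and (3.13), and using the same relations as above, we obtain the $d\omega_a$ component of (3.14). The result is symmetric under $b\leftrightarrow c$ although this derivation is not, which provides a further check.
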